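\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\X}{{\cal X}}
\newcommand{\h}{{\cal H}}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1:}}
\newcommand{\eop}{\hfill$\Box$}
\begin{document}
\title{Infinite matroids in reflexive Banach spaces and thin sums matroids
which have a minor that is not a thin sums matroid.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the closed subspaces $V$ of a reflexive sequence space for
which $V$ and its annihilator represent a dual pair of infinite matroids.
The resulting class is closed under duality and minors and contains wild
matroids. It gives a positive answer to Diestel's question about natural
non-finitary matroids in Banach or Hilbert spaces. We then settle a question
of Afzali and Bowler by showing that, over every field, the class of thin sums
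matroids fails to be closed under minors. Over an infinite field it is enough
to contract one element.
\end{abstract}

\section{Introduction.}
Let $E$ be a set. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for
$S\setminus\{e\}$. A {\it matroid} on $E$, in the sense of [BDKPW], is a family
of subsets of $E$, called {\it independent}, such that

\smallskip\noindent
(I1) $\emptyset$ is independent;\\
(I2) subsets of independent sets are independent;\\
(I3) if $I$ and $I'$ are independent, $I'$ is maximal and $I$ is not, then
$I+e$ is independent for some $e\in I'\setminus I$;\\
(IM) every independent subset of a set $S\subseteq E$ is contained in a maximal
independent subset of $S$.

\smallskip\noindent
Maximal independent sets are {\it bases} and minimal dependent sets are
{\it circuits}. The complements of the bases of $M$ are the bases of the
{\it dual} $M^*$, whose circuits are the {\it cocircuits} of $M$. A {\it minor}
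is obtained by restriction and by the dual operation, contraction. If $P$ is
independent, then $I\subseteq E\setminus P$ is independent in the contraction
$M/P$ exactly when $I\cup P$ is independent in $M$. We shall use two standard
facts [AB, Section 2]. A circuit never meets a cocircuit in exactly one
element. For every partition $E=P\cup Q\cup\{e\}$, the element $e$ lies in a
circuit contained in $P+e$ or in a cocircuit contained in $Q+e$.

Ordinary linear independence produces only {\it finitary} matroids, whose
circuits are finite, and the dual of such a matroid need not be finitary.
A notion of representability compatible with duality must therefore allow
infinite linear relations. Let $k$ be a field and $D$ a subspace of $k^E$. Put
$$D(S)=\{c\in D:\ c(e)=0 \mbox{ for all } e\notin S\},$$
and call $S$ independent if $D(S)=\{0\}$. We denote this set system by $M(D)$.
The problem is to choose $D$ so that $M(D)$ is a matroid whose dual and minors
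are of the same kind.

One possibility is to use convergent series. Diestel [D, Section 5.5] asked
whether there are natural non-finitary matroids, beyond those obtained by
dualizing, for example in Banach or Hilbert spaces. The obstacle is (IM): a
complete sequence need not contain a complete minimal subsequence. The closest
positive results come from frame theory. Christensen [Ch] used Zorn's lemma to
find a Riesz basis in any frame whose subfamilies are frames for their closed
spans with a common lower bound. Casazza and Christensen [CC] removed the
assumption of a common bound, and Casazza [Ca] described the structure of these
frames.

Diestel's question is informal, and the first part of this paper gives it a
precise answer. We find a necessary and sufficient condition for a closed
subspace of a reflexive sequence space and its annihilator to represent dual
matroids. The matroids obtained in this way form a class which is closed under
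duality and minors. It contains the finite cycle matroid and the bond matroid
of every countable graph. It also contains {\it wild} matroids, in which some
circuit and cocircuit have infinite intersection. The first wild matroids were
constructed by Bowler and Carmesin [BC1]. Matroids which are not wild are
called {\it tame}.

The second part concerns the algebraic alternative, due to Bruhn and Diestel
[BD]. Given a family $F\subseteq k^E$, whose members we call {\it rows}, let
$D_F$ consist of those $c\in k^E$ for which
$$\sum_{e\in E}c(e)f(e)=0\qquad\mbox{for all } f\in F,$$
each sum being required to have only finitely many non-zero terms. If $M(D_F)$
is a matroid, it is a {\it thin sums matroid} over $k$. Afzali and Bowler
[AB, Section 1] asked whether this class is closed under duality and whether it
is closed under minors, and they proved that its tame members have both
properties. The question about duality has a negative answer [BC1]. We show
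that the question about minors has a negative answer over every field.

\section{Matroids in reflexive Banach spaces.}
For a subspace $D\subseteq k^E$ and a set $S\subseteq E$ define
$$\cl_D(S)=S\cup\{e\notin S:\ c(e)\neq0\mbox{ for some }c\in D(S+e)\}.$$
A minimal dependent set $C$ is the support of each non-zero vector in $D(C)$.
The following elementary observation will be used in both parts of the paper.

\st{Lemma 2.1} {\it If $\cl_D$ is idempotent and $M(D)$ satisfies (IM), then
$M(D)$ is a matroid. Its bases are the independent sets $B$ with
$\cl_D(B)=E$.}

\st{Proof} (I1) and (I2) are clear. If $I$ is independent and $e\notin I$, then
$I+e$ is dependent exactly when $e\in\cl_D(I)$. So $I$ is maximal exactly when
$\cl_D(I)=E$. If (I3) failed for $I$ and $I'$, we would have
$I'\subseteq\cl_D(I)$. Then $E=\cl_D(I')\subseteq\cl_D(I)$, and $I$ would be
maximal. \eop

\bigskip
For the rest of this section $E$ is countable, and $\X$ is a real or complex
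reflexive Banach space with an unconditional basis indexed by $E$. The
coordinate functionals form an unconditional basis of $\X^*$. We regard both
spaces as spaces of functions on $E$, with the pairing $\sum_e v(e)w(e)$. Let
$V$ be a closed subspace of $\X$ and $V^\perp\subseteq\X^*$ its annihilator.

By analogy with Minty's painting lemma, we say that $V$ has the {\it Minty
property} if, for every partition $E=P\cup Q\cup\{e\}$, one of the following
holds:

\smallskip\noindent
(a) $v(e)\ne0$ for some $v\in V(P+e)$;\\
(b) $w(e)\ne0$ for some $w\in V^\perp(Q+e)$.

\smallskip\noindent
They cannot both hold, since the pairing of $v$ and $w$ would be $v(e)w(e)$.
The property is symmetric in $V$ and $V^\perp$.

To see its meaning, let $f_e$ be the image of the $e$-th basis vector in
$\X/V$. By the Hahn--Banach theorem, (b) says that $f_e$ is outside the closed
span of $\{f_p\}_{p\in P}$. Thus the Minty property says that any $f_e$ in the
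closed span of a subfamily has an expansion in that subfamily with coefficients
from $\X$. In that case $\cl_V$ is given by closed linear span, and the
independent sets index the minimal subsequences of $\{f_e\}$.

The definition puts no bound on the coefficients. Our main step recovers a
bound after finitely many coordinates have been fixed, and then applies Zorn's
lemma. This is the scheme of [CC, Proposition 2.3 and Theorem 2.4], where it is
applied to lower frame bounds.

\st{Proposition 2.2} {\it Let $V$ have the Minty property. Let $P$ and $S$ be
disjoint subsets of $E-e$ with $e\in\cl_V(P\cup S)$. Then there is a minimal set
$Y\subseteq S$ such that $e\in\cl_V(P\cup Y)$.}

\st{Proof} Give the set of subsets of $S$ the compact product topology. Let
${\cal U}_n$ consist of those $Y$ for which some $v\in V((P\cup Y)+e)$ has
$v(e)=1$ and $\|v\|\le n$. Let ${\cal W}_n$ consist of those $Y$ for which some
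$w\in V^\perp$ vanishes on $P\cup Y$ and has $w(e)=1$ and $\|w\|\le n$. The
balls of $V$ and $V^\perp$ are weakly compact, and weak convergence implies
coordinatewise convergence. Hence all the sets ${\cal U}_n$ and ${\cal W}_n$
are closed. The family
$${\cal U}=\{Y\subseteq S:\ e\in\cl_V(P\cup Y)\}=\bigcup_n{\cal U}_n$$
is non-empty and closed under taking supersets in $S$. By the Minty property
its complement is $\bigcup_n{\cal W}_n$.

Apply Baire's theorem to the closure of $\cal U$. One of our closed sets
contains a non-empty relatively open part of this closure. That part meets
$\cal U$, so the closed set in question is some ${\cal U}_n$. Consequently
there are finite sets $J'\subseteq J\subseteq S$ such that
$${\cal U}'=\{Y\in{\cal U}:\ Y\cap J=J'\}$$
is non-empty and contained in ${\cal U}_n$. In particular ${\cal U}'$ is
closed, so it contains the intersection of each of its non-empty chains. By
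Zorn's lemma it has a minimal member $Y_0$. Thus $Y_0-y\notin\cal U$ for every
$y\in Y_0\setminus J$.

Now remove elements of $J'$ from $Y_0$, one at a time, for as long as it is
possible to remain in $\cal U$. Let $Y$ be the resulting set. No element of
$Y\cap J$ can be removed, by construction. No element of $Y\setminus J$ can be
removed, because $Y-y\subseteq Y_0-y$. So $Y$ is minimal in $\cal U$. \eop

\st{Theorem 2.3} {\it For a closed subspace $V$ of $\X$ the following are
equivalent:

\smallskip\noindent
(1) $V$ has the Minty property.\\
(2) $M(V)$ and $M(V^\perp)$ are matroids, and they are dual to each other.

\smallskip\noindent
The class of matroids which arise in this way is closed under duality and
minors. So is the subclass obtained from the spaces $\X=\ell^2(E)$.}

\st{Proof} If (2) holds, circuits are supports of vectors in $V$ and cocircuits
are supports of vectors in $V^\perp$. So (1) follows from the second fact
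recalled in the introduction.

Assume (1). By orthogonality, a vector of $V^\perp$ which vanishes on $S$
vanishes on $\cl_V(S)$. By the Minty property, $\cl_V(S)$ is exactly the common
zero set of these vectors. Hence $\cl_V$ is idempotent.

For $S\subseteq E$, the subspace $V(S)$ of $\X(S)$ again has the Minty
property, because its annihilator contains the restrictions to $S$ of the
vectors in $V^\perp$. To prove (IM) it is therefore enough to extend an
independent set $I$ to an independent set $B$ with $\cl_V(B)=E$.

We use an alternating construction, as in the treatment of countable
orthogonality systems in [BC2]. Starting with $P=I$ and $Q=\emptyset$, we
enlarge two disjoint sets while maintaining
$$V(P)=\{0\},\qquad V^\perp(Q)=\{0\}.\eqno(*)$$
Enumerate $E$ and treat its elements in turn.

Suppose first that the current element $e$ belongs to neither set. If
$V(P+e)=\{0\}$, add $e$ to $P$. Otherwise some $v\in V(P+e)$ has $v(e)\neq0$.
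Every $w\in V^\perp(Q+e)$ then vanishes at $e$ and is zero by $(*)$, so we may
add $e$ to $Q$. We can thus assume that $e\in P\cup Q$.

If $e\in Q$, then $(*)$ and the Minty property give $e\in\cl_V(E\setminus Q)$.
By Proposition 2.2 there is a minimal $Y\subseteq E\setminus(P\cup Q)$ with
$e\in\cl_V(P\cup Y)$. Choose $v\in V((P\cup Y)+e)$ with $v(e)\ne0$. A non-zero
$v'\in V(P\cup Y)$ would have $v'(y)\neq0$ for some $y\in Y$. Subtracting a
multiple of $v'$ from $v$ would then show that $y$ can be omitted from $Y$.
Hence $V(P\cup Y)=\{0\}$. We replace $P$ by $P\cup Y$, and now
$e\in\cl_V(P)$. If instead $e\in P$, we apply the same argument to $V^\perp$
and enlarge $Q$ so that $e\in\cl_{V^\perp}(Q)$.

Let $B$ be the union of all the sets $P$. Its complement is the union of all
the sets $Q$, and $\cl_V(B)=E$. For each $e\in B$ we have found $w\in V^\perp$
whose support meets $B$ exactly in $e$. So every vector in $V(B)$ vanishes at
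every $e\in B$, and $B$ is independent. This proves (IM).

By Lemma 2.1 and symmetry, $M(V)$ and $M(V^\perp)$ are matroids. A set $B$ is a
base of $M(V)$ exactly when $V(B)=\{0\}$ and $V^\perp(E\setminus B)=\{0\}$.
This is also the condition for $E\setminus B$ to be a base of $M(V^\perp)$,
which proves (2).

Closure under duality is part of (2). The restriction of $M(V)$ to $S$ is
$M(V(S))$, and contraction is dual to restriction. \eop

\bigskip
For $\X=\ell^2(E)$, the existence of a base can also be deduced from the Minty
property and Lyons' theorem that a determinantal sample almost surely spans
[L, Section 7]. The argument above does not need a Hilbert space. It also shows
a limitation of these representations.

\st{Corollary 2.4} {\it If $V$ has the Minty property, every element of $M(V)$
lies in a finite circuit or in a finite cocircuit.}

\st{Proof} Take $P=\emptyset$ and $S=E-e$, and define ${\cal U}_n$ and
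${\cal W}_n$ as in Proposition 2.2. By Baire's theorem one of them has interior
in the space of all subsets of $S$. So either some ${\cal U}_n$ contains a
finite set or some ${\cal W}_n$ contains a cofinite set. Thus $V$ or $V^\perp$
contains a finitely supported vector which is non-zero at $e$. Choose one of
minimal support. Subtracting a multiple of any non-zero vector of strictly
smaller support would contradict this choice, so its support is a circuit or a
cocircuit. \eop

\bigskip
We now specialize to frames. Recall that $\{f_e\}_{e\in E}$ is a {\it frame}
for a Hilbert space $\h$ if $Tc=\sum_e c(e)f_e$ defines a bounded operator from
$\ell^2(E)$ onto $\h$. The subfamily indexed by $S$ is a {\it Riesz sequence}
if $T$ is bounded below on $\ell^2(S)$. It is a frame for its closed span if
$T(\ell^2(S))$ is closed. When the latter holds for every $S$, the frame has
the {\it subframe property}.

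\st{Theorem 2.5} {\it For a frame $\{f_e\}_{e\in E}$ the following are
equivalent:

\smallskip\noindent
(1) It has the subframe property.\\
(2) The sets which index Riesz sequences are the independent sets of a
matroid.\\
(3) Every subfamily contains a Riesz basis for its closed span.

\smallskip\noindent
The bases of this matroid index the Riesz bases for $\h$ contained in the
frame, and its dual is again the matroid of a frame with the subframe
property.}

\bigskip
The implication (1) $\Rightarrow$ (3) is [CC, Theorem 2.4].

\st{Proof} Assume (1) and put $V=\ker T$. If $f_e$ is in the closed span of
$\{f_p\}_{p\in P}$, then $f_e\in T(\ell^2(P))$, which gives (a). Otherwise some
$g\in\h$ is orthogonal to this span but not to $f_e$, and
$w(i)=\langle f_i,g\rangle$ gives (b). By Theorem 2.3, $M(V)$ is a matroid. As
$T(\ell^2(S))$ is closed, $T$ is injective on $\ell^2(S)$ exactly when it is
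bounded below there. This proves (2).

A Riesz sequence remains one when a vector outside its closed span is added.
So a maximal Riesz sequence in a subfamily has the same closed span as that
subfamily. This gives (2) $\Rightarrow$ (3) and identifies the bases. Under
(3), $T(\ell^2(S))$ is the whole closed span of $\{f_e\}_{e\in S}$, which
gives (1).

Finally, (1) says that $V+\ell^2(S)$ is closed for every $S$. The sum of two
closed subspaces is closed if and only if the sum of their annihilators is
closed [K, Theorem IV.4.8]. Hence $V^\perp+\ell^2(S)$ is closed for every $S$.
The images of the unit vectors in $\ell^2(E)/V^\perp$ therefore form a frame
with the subframe property, and its matroid is $M(V^\perp)$. \eop

\st{Example 2.6} Let $E$ be the edge set of a countable graph. Orient the edges
and choose $a_e>0$ with $\sum_e a_e<\infty$. Let $\X$ be the Hilbert space with
norm $(\sum_e|v(e)|^2/a_e)^{1/2}$, and let $V$ be the closed span of the signed
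indicators of finite cycles. Every bounded function belongs to $\X^*$, so the
signed indicator of every cut belongs to $V^\perp$. For a partition
$E=P\cup Q\cup\{e\}$, the edge $e$ lies in a finite cycle within $P+e$ or in a
cut within $Q+e$. Thus $V$ has the Minty property. Each edge of a forest lies
in a cut which contains no other edge of that forest, so forests are
independent. Hence $M(V)$ is the finite cycle matroid and $M(V^\perp)$ is the
bond matroid.

\bigskip
Our next example shows that Theorem 2.5 goes beyond the thin sums construction.
Here and in Section 3 we need the following result of Afzali and Bowler
[AB, Section 3].

\st{Proposition 2.7} {\it If every row in $F$ has finite support, then $M(D_F)$
is a matroid all of whose cocircuits are finite.}

\st{Example 2.8} Let $\{x_n\}_{n\ge0}$ be an orthonormal basis for $\h$. Put
$$y_n=x_n+2^{-n}x_0\quad(n\ge1),\qquad h=\sum_{n\ge1}2^{-n}x_n,$$
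and let $E=\{x_n,y_n:n\geq1\}+h$. Apart from $h$, this is the frame in the
example of [CC, Section 2]. Replacing $y_n$ by $x_n$ and $h$ by $0$ changes $T$
by an operator of rank two, and the new operator has closed range on every
$\ell^2(S)$. Perturbations of finite rank preserve closed range, and $E$ is
complete. So $E$ is a frame with the subframe property. Let $M$ be its matroid,
and put
$$C=\{x_n:n\geq1\}+h,\qquad C'=\{y_n:n\geq1\}.$$

The definition of $h$ is, up to a scalar, the only relation on $C$. Likewise
$$h=\frac23x_1-\frac16y_1+\sum_{n\ge2}2^{-n}y_n$$
is the only relation on $C'\cup\{x_1,h\}$. These two sets are therefore
circuits, and they cover $E$.

The vectors of $(\ker T)^\perp$ are the functions
$f\mapsto\langle f,g\rangle$ on $E$, with $g\in\h$. The orthogonal complement of
$C$ is spanned by $x_0$, which gives a function with support $C'$. The
orthogonal complement of $C'$ is spanned by $x_0-h$, which gives a function
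with support $C$. So $C$ and $C'$ are cocircuits, and they also cover $E$. In
particular the infinite set $C$ is both a circuit and a cocircuit, and $M$ is
wild.

In a thin sums representation, the support of each row meets each circuit in a
finite set. A representation of $M$ or of $M^*$ would thus have only finitely
supported rows. Both matroids have an infinite cocircuit, so by
Proposition 2.7 neither is a thin sums matroid over any field.

\section{Thin sums matroids and their minors.}
The closure under minors in Theorem 2.3 has no counterpart for thin sums.

\st{Theorem 3.1} {\it There is no field $k$ for which the class of thin sums
matroids over $k$ is closed under minors.}

\bigskip
Restrictions cause no difficulty, since one can restrict the rows. We show that
a contraction can lose thin sums representability over all fields at once.

\st{Theorem 3.2} {\it For every field $k$ there are a countable thin sums
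matroid $M$ over $k$ and an independent set $P$ such that $M/P$ is not a thin
sums matroid over any field. If $k$ is infinite, $P$ can be chosen to have one
element.}

\bigskip
Theorem 3.1 is an immediate consequence. The reason behind Theorem 3.2 is that
a row of infinite support imposes two conditions: a linear equation, and the
finiteness of the sum in that equation. Contraction can remove the equation
while the finiteness condition remains.

Let $G$ be the directed graph with vertices $u_n,v_n$ $(n\ge0)$ and edges
$$p_n:u_n\to u_{n+1},\quad q_n:v_n\to v_{n+1},\quad
r_n:u_n\to v_{n+1},\quad s_n:v_n\to u_{n+1}.$$
We call $p_n$ and $q_n$ {\it rail edges}. This graph is a known source of wild
matroids; see [BC3]. We prove directly everything that we need about it.

Let $E$ be the edge set of $G$. A {\it flow} is a function $c\in k^E$ for which
inflow equals outflow at every vertex. Define
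$$D=\{c:\ c\mbox{ is a flow, and }c(r_n)=0\mbox{ for all large }n\}.$$
If $k$ is infinite, we also choose distinct non-zero scalars $\gamma_n$ and a
new element $z$. We extend each $c\in D$ to $E+z$ by
$$c(z)=-\sum_n\gamma_nc(r_n),$$
and call the resulting space $D^+$. We will treat $D$ and $D^+$ together. In
the case of $D$, the element $z$ and all terms containing $\gamma_n$, $*$ or
$\lambda$ are to be omitted.

For $c$ in either space, let $t_n=c(p_n)+c(r_n)$ be the outflow at $u_n$. By
induction on $n$, the outflow at $v_n$ is $-t_n$. Hence, for all large $n$,
$$c(p_n)=t_n,\qquad c(q_n)=-t_{n+1},\qquad c(s_n)=t_{n+1}-t_n.\eqno(1)$$

Consider the vector space with a basis consisting of the vertices of $G$ and
one further symbol $*$. For an edge $x$ let $\phi(x)$ be its head minus its
tail, with $\gamma_n*$ added when $x=r_n$. Let $\phi(z)=*$. The finitely
supported vectors of our space are precisely the linear relations among the
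$\phi(x)$.

A linear functional on this vector space consists of a function $\pi$ on the
vertices and a value $\lambda$ at $*$. We write $w(x)$ for its value at
$\phi(x)$, and $\delta_n=\pi(u_n)-\pi(v_n)$. Call the functional {\it bad} if
$$w(p_n)=w(q_n)=0\quad\mbox{and}\quad\delta_n\neq0
\qquad\mbox{for all large }n,$$
and {\it good} otherwise. Let $\cl$ denote $\cl_D$ or $\cl_{D^+}$, as
appropriate.

\st{Lemma 3.3} {\it An element $e$ lies outside $\cl(S)$ if and only if there
is a good functional with $w=0$ on $S$ and $w(e)\ne0$. Consequently $\cl$ is
idempotent.}

\st{Proof} We may assume that $e\notin S$. Suppose that a vector $c$ of our
space is supported in $S+e$ with $c(e)\ne0$, and that $w=0$ on $S$ and
$w(e)\ne0$. Sum $c(x)w(x)$ over $z$ and all edges with index less than $n$. For
large $n$ the terms containing $\lambda$ cancel, and conservation of flow
reduces the others to $t_n\delta_n$. Thus
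$$t_n\delta_n=c(e)w(e)\ne0\qquad\mbox{for all large }n.$$
By (1), all but finitely many rail edges are in the support of $c$, and hence
in $S$. So the functional is bad. This proves one implication.

Conversely, let $e\notin\cl(S)$. We distinguish two cases.

First suppose that $S$ contains $p_n$ and $q_n$ for all $n\geq m$. We have the
coordinatewise identity
$$u_m-v_m=\sum_{n\ge m}\bigl(\phi(q_n)-\phi(p_n)\bigr).$$
If $\phi(e)$ were in the linear span of $\phi(S)$ and $u_m-v_m$, substituting
this identity would give $e\in\cl(S)$. Hence there is a functional with
$w(e)\neq0$, $w=0$ on $S$ and $\delta_m=0$. It has $\delta_n=0$ for all
$n\ge m$, so it is good.

Now suppose that $S$ omits infinitely many rail edges. Since $\phi(e)$ is not
in the linear span of $\phi(S)$, some functional has $w=0$ on $S$ and
$w(e)\ne0$. If it is good we are done. If it is bad, then $\delta_n$ is
eventually a non-zero constant $\delta$, and for large $n$
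$$w(s_n)=\delta,\qquad w(r_n)=\lambda\gamma_n-\delta.$$
The last expression vanishes for at most one $n$. So we can choose $m$ such
that $S$ contains no $r_n$ or $s_n$ with $n\ge m$, and such that $e$ is not an
edge of index at least $m$. Choose a rail edge $p_n$ or $q_n$ outside $S$ with
$n\geq m$. In the first case subtract $\delta$ from $\pi(u_i)$ for all $i>n$.
In the second add $\delta$ to $\pi(v_i)$ for all $i>n$. This changes $w$ only
on the chosen edge and on edges $r_i,s_i$ with $i\ge n$, none of which is in
$S+e$. The new functional has $\delta_i=0$ for $i>n$, so it is good.

We have shown that $\cl(S)$ is the common zero set of the good functionals
which vanish on $S$. Such an operator is idempotent. \eop

\st{Lemma 3.4} {\it $M(D)$ and, for infinite $k$, $M(D^+)$ are matroids.}

\st{Proof} By Lemmas 2.1 and 3.3 only (IM) remains.

\medskip\noindent
{\bf Claim:} If $\{\phi(x)\}_{x\in B}$ is linearly independent, the vectors of
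our space supported in $B$ form a space of dimension at most one.

\medskip
Let $c$ be such a vector. Suppose that $c(s_n)\ne0$ for infinitely many $n$.
By (1) there are arbitrarily large $n$ with both $c(s_n)\neq0$ and
$t_{n+1}\ne0$. Take such an $n$, beyond which (1) holds, and let $n'>n$ be the
next index with $c(s_{n'})\ne0$. Then $t_{n+1}=\cdots=t_{n'}\ne0$, and the
support of $c$ contains
$$s_n,\ p_{n+1},\ldots,p_{n'},\ s_{n'},\ q_n,\ldots,q_{n'-1}.$$
These edges form a finite cycle containing no $r_i$, which contradicts linear
independence. Hence $c(s_n)=0$ for large $n$, and $t_n$ is eventually constant.
This constant depends linearly on $c$. If it is zero, then $c$ has finite
support, and so $c=0$. The Claim follows.

Now let $I\subseteq S$ be independent. Its image under $\phi$ is linearly
independent, so we can choose $I\subseteq B\subseteq S$ such that
$\{\phi(x)\}_{x\in B}$ is a basis for the linear span of $\phi(S)$. Every
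larger subset of $S$ is dependent, so if $B$ is independent we are done.
Otherwise take a non-zero vector $c$ supported in $B$ and an element
$y\in B\setminus I$ with $c(y)\neq0$. By the Claim, $B-y$ is independent. If it
is not maximal in $S$, then $(B-y)+x$ is independent for some
$x\in S\setminus B$. This set again indexes a basis for the linear span of
$\phi(S)$, so it is maximal. \eop

\st{Proposition 3.5} {\it The matroid $N=M(D)$ is not a thin sums matroid over
any field.}

\st{Proof} The flows supported on a finite cycle or a double ray form a
one-dimensional space, whose non-zero members have full support there. Hence
every finite cycle is a circuit of $N$, and so are the double rays
$$C_n=\{s_n\}\cup\{p_i:i>n\}\cup\{q_i:i\ge n\},$$
$$C_n'=\{r_n\}\cup\{p_i:i\ge n\}\cup\{q_i:i>n\}.$$

Suppose that $N=M(D_F)$ over some field, and let $f\in F$. The support of $f$
meets $C_0$ in a finite set, so it contains only finitely many rail edges. For
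large $n$ it can therefore meet $C_n$ only in $s_n$, and $C_n'$ only in $r_n$.
But each circuit is the support of a vector in $D_F$, so the support of a row
cannot meet it in exactly one element. Thus $f(s_n)=f(r_n)=0$ for large $n$.
Every row has finite support, and by Proposition 2.7 every cocircuit of $N$ is
finite.

On the other hand, $S=\{r_n,s_n:n\ge0\}$ is the edge set of two disjoint rays
which cover the vertices of $G$, and every rail edge joins one ray to the
other. Let $\pi$ be $1$ on one ray and $0$ on the other. Then $w$ vanishes on
$S$ and on no rail edge, so this functional is good. By Lemma 3.3, $S+p_0$
contains no circuit through $p_0$. Hence there is a cocircuit $K$ which
contains $p_0$ and is disjoint from $S$. For any other rail edge $x$, the set
$S\cup\{p_0,x\}$ contains a finite cycle through $p_0$ and $x$. This cycle
cannot meet $K$ only in $p_0$, so $x\in K$. Thus $K$ is infinite, a
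contradiction. \eop

\st{Proof of Theorem 3.2} Let $F_0$ be the family of finitely supported rows
which express conservation of flow at the vertices of $G$. We extend them by
zero to any new elements.

If $k$ is infinite, add to $F_0$ the row on $E+z$ which equals $\gamma_n$ at
$r_n$, equals $1$ at $z$, and vanishes elsewhere. For the resulting family $F$
we have $D_F=D^+$. By Lemma 3.4, $M=M(D^+)$ is a thin sums matroid. For
$I\subseteq E$ we have $D^+(I+z)=\{0\}$ exactly when $D(I)=\{0\}$. So $\{z\}$
is independent and $M/\{z\}=N$.

For an arbitrary field, take new elements $P=\{r_n':n\ge0\}$. Add to $F_0$ the
rows expressing $c(r_n')=c(r_n)$ for each $n$, and one more row expressing
$$\sum_n c(r_n')-\sum_n c(r_n)=0.$$
Given the other rows, this last one requires only that the sums have finitely
many non-zero terms. So $D_F$ consists of the vectors in $D$, extended by
$c(r_n')=c(r_n)$.

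We check that $M=M(D_F)$, which is a series extension of $N$, is a matroid. For
$S\subseteq E\cup P$, let $S^\circ\subseteq E$ be obtained from $S\cap E$ by
removing each $r_n$ whose partner $r_n'$ is not in $S$. Then $S$ is independent
in $M$ exactly when $S^\circ$ is independent in $N$. An unpaired element
outside $S$ belongs to $\cl_{D_F}(S)$ exactly when it belongs to
$\cl_D(S^\circ)$. An element of $\{r_n,r_n'\}$ outside $S$ belongs to
$\cl_{D_F}(S)$ exactly when its partner is in $S$ and $r_n\in\cl_D(S^\circ)$.
Thus $\cl_{D_F}(S)$ meets the same pairs as $S$, and
$(\cl_{D_F}(S))^\circ\subseteq\cl_D(S^\circ)$. Since $\cl_D$ is idempotent, so
is $\cl_{D_F}$.

For (IM), let $I\subseteq S$ be independent, and extend $I^\circ$ to a maximal
$N$-independent subset $B$ of $S^\circ$. Add to $B$ the partner of each
$r_n\in B$. From every other pair which meets $S$, add one element of $S$,
taking the element of $I$ if there is one. The result is a maximal independent
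subset of $S$ containing $I$. By Lemma 2.1, $M$ is a thin sums matroid.

Finally, $(I\cup P)^\circ=I$ for every $I\subseteq E$. Hence $P$ is independent
and $M/P=N$. In both cases Proposition 3.5 completes the proof. \eop

\begin{center}{\large References:}\end{center}
\begingroup\parindent=0pt\parskip=8pt

[AB] Afzali, H. and Bowler, N.: {\it Thin sums matroids and duality.}
Adv. Math. {\bf 271} (2015), p.~1--29. arXiv:1204.6294.

[BC1] Bowler, N. and Carmesin, J.: {\it Matroids with an infinite
circuit-cocircuit intersection.} J. Combin. Theory Ser. B {\bf 107} (2014),
p.~78--91. arXiv:1202.3406.

[BC2] Bowler, N. and Carmesin, J.: {\it Infinite matroids and determinacy of
games.} arXiv:1301.5980.

[BC3] Bowler, N. and Carmesin, J.: {\it The ubiquity of Psi-matroids.}
Preprint, 2013.

[BD] Bruhn, H. and Diestel, R.: {\it Infinite matroids in graphs.}
Discrete Math. {\bf 311} (2011), p.~1461--1471.

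[BDKPW] Bruhn, H., Diestel, R., Kriesell, M., Pendavingh, R. and Wollan, P.:
{\it Axioms for infinite matroids.} Adv. Math. {\bf 239} (2013), p.~18--46.

[Ca] Casazza, P.G.: {\it Characterizing Hilbert space frames with the subframe
property.} Illinois J. Math. {\bf 41} (1997), p.~648--666.

[CC] Casazza, P.G. and Christensen, O.: {\it Hilbert space frames containing a
Riesz basis and Banach spaces which have no subspace isomorphic to $c_0$.}
J. Math. Anal. Appl. {\bf 202} (1996), p.~940--950. arXiv:math/9509214.

[Ch] Christensen, O.: {\it Frames containing a Riesz basis and approximation of
the frame coefficients using finite-dimensional methods.} J. Math. Anal. Appl.
{\bf 199} (1996), p.~256--270.

[D] Diestel, R.: {\it Locally finite graphs with ends: a topological approach.}
arXiv:0912.4213.

[K] Kato, T.: {\it Perturbation theory for linear operators.} Second edition,
Springer-Verlag, 1976.

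[L] Lyons, R.: {\it Determinantal probability measures.} Publ. Math. Inst.
Hautes \'Etudes Sci. {\bf 98} (2003), p.~167--212.

\endgroup
\end{document}
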